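# The Query Complexity of Learning Convex Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $m$-simplex is divided into $n$ unknown convex regions, and a query returns the label of a point. Goldberg and Marmolejo-Cossío asked how many queries are needed before the convex hulls of equally labelled points come within $\epsilon$ of the whole simplex. We answer this up to constant factors in both regimes that they studied. For $\epsilon$ below an inverse polynomial, the query complexity is $\Theta(n^{\lceil m/2\rceil}+n^2\log\frac1\epsilon)$ for constant $m\ge4$, and $\Theta(m^n+m\log\frac1\epsilon)$ for constant $n\ge2$. For the best-response partitions of games and small $\epsilon$, we determine it up to an absolute constant for all $m\ge3$ and $n\ge2$.

The proofs use two geometric facts. The upper bound theorem extends, in order of magnitude, to convex partitions that are not face-to-face, and from dimension four onwards such partitions have quadratically many degrees of freedom. As an application, we determine the number of best-response queries needed to find an optimal Stackelberg commitment, up to a factor $O(m)$ and an additive term linear in the size of the game.

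**Keywords:** Query complexity, convex partitions, upper bound theorem, Stackelberg games

## 1 Introduction

An agent who best-responds to mixed strategies divides the simplex of those strategies into convex regions, one for each action. Recovering the regions from the agent's behaviour is the geometric task behind several query models in game theory.

Goldberg and Marmolejo-Cossío [9] isolated this task. The simplex $\Delta^m$ is partitioned into $n$ convex polytopes, and an algorithm may ask for the label of any point. It has found an *$\epsilon$-close labelling* once the convex hulls of the queried points of each label together form an $\epsilon$-net. They gave one algorithm for constant $m$ and another for constant $n$, and asked for better algorithms and for lower bounds.

We give a single algorithm, with matching lower bounds. Throughout the paper,
$$h=\lceil m/2\rceil,\qquad \Phi=\Phi(m,n)=h\binom{n+h-1}{h}=n\binom{n+h-1}{n}.$$

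| Partitions | Bound of [9] | Theorem 7 |
|---|---|---|
| arbitrary, constant $m\ge4$ | $O(n^{m^2}\log^m\frac n\epsilon)$ | $\Theta(n^{\lceil m/2\rceil}+n^2\log\frac1\epsilon)$ |
| arbitrary, constant $n\ge2$ | $O(m^{k+1}\log^k\frac m\epsilon)$, $k=\binom n2$ | $\Theta(m^n+m\log\frac1\epsilon)$ |
| best-response, all $m\ge3$, $n\ge2$ | the two above | $\Theta(\Phi+mn\log\frac1\epsilon)$ |

The second bound of [9] assumes a "proper" partition. It is printed with $m^k$, but the algorithm visits $\binom{m+1}{k+1}$ faces, and our lower bound for $n=2$ shows that the correction is needed.

### 1.1 Further details

Each of our bounds is a sum of two terms.

The first term counts vertices. Our algorithm pays one query for each vertex of each region, plus $O(mn^2\log\frac{mn}\epsilon)$ further queries. For small $\epsilon$ no algorithm can avoid the former, on any instance. Applying the upper bound theorem to each region gives $O(n^{\lfloor m/2\rfloor+1})$ vertices, which is too large by a factor $n$ in even dimension. Section 5 removes that factor.

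The second term counts degrees of freedom. A best-response partition has $O(mn)$ of them, although it may have $\binom n2$ walls. Our binary searches share information, so the algorithm pays for the degrees of freedom and not for the walls. For arbitrary partitions this saving is impossible: we construct partitions of $\mathbb R^4$ in which $\Omega(n^2)$ walls rotate independently.

Section 7 concerns Stackelberg games with $m+1$ leader actions, $n$ follower actions and $L$-bit payoffs. We show that $O(\Phi+mnL)$ best-response queries find an optimal commitment, and that $\Omega(\Phi/m)$ are necessary.

All our bounds are on queries. We make no claim about running time.

### 1.2 Related Work

Cole and Yap [5] and Dobkin, Edelsbrunner and Yap [6] reconstruct a polytope from exact ray-shooting probes. They test the vertices of an outer approximation, and we follow that strategy. Our setting adds inexact probes, arbitrarily thin regions and the absence of known interior points.

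Kwek and Pitt [12] and Goldberg and Kwek [8] learn polytopes from membership queries under margin or precision assumptions. Hopkins et al. [11] treat a single halfspace without such assumptions, and Black et al. [4] treat axis-aligned partitions. Our Lemma 1 is the determinant argument for the eluder dimension of linear functions [17]. Section 3.3 is a halving argument in the manner of Fredman [7].

Letchford, Conitzer and Munagala [14] introduced the problem of learning a commitment. Peng et al. [16] used extreme points to search for undiscovered actions. They also proved an exponential lower bound by hiding an action, an idea that we reuse. The best general upper bound that we know is $\tilde O\big(n^2(m^7L+\binom{m+n+1}{n})\big)$, by a randomised algorithm of Bacchiocchi et al. [2]. For constant $m\ge3$ we reduce the exponent of $n$ from $m+3$ to the optimal $\lceil m/2\rceil$.

The upper bound theorem is due to McMullen [15] for polytopes and to Stanley [18] for simplicial spheres. Neither applies directly to a partition whose regions do not meet in common faces. The space of all convex partitions, and its dimension, were studied by León and Ziegler [13].

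## 2 Preliminaries and Notation

Let $\Delta^m=\{x\in\mathbb R^m: x\ge0,\ \sum_{a=1}^m x_a\le1\}$, and write $x_0=1-\sum_{a=1}^m x_a$. Distances are Euclidean. The simplex lies in the unit ball, has diameter at most $\sqrt2$, and contains a ball of radius $1/(2m)$. We assume $0<\epsilon\le1$.

**Definition 1 (Polytope Partition).** An *$(m,n)$-polytope partition* $\mathscr P$ is a list of convex polytopes $P_1,\dots,P_n$ with union $\Delta^m$, such that $P_j\cap\operatorname{int}P_i=\emptyset$ for $i\ne j$. Regions may be empty or lower-dimensional. We let $V(\mathscr P)$ be the sum, over the full-dimensional regions, of their numbers of vertices.

**Definition 2 (Upper Envelope Partition).** Affine functions $f_1,\dots,f_n$ define the *upper envelope partition* with regions $P_i=\{x\in\Delta^m:f_i(x)\ge f_j(x)\text{ for all }j\}$. These are the best-response partitions of games.

When full-dimensional regions coincide, as [9] allows, we keep the one with the smallest label and regard the others as empty.

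### 2.1 Query Oracle Models

An *adversarial oracle* answers a query $x$ with any $i$ such that $x\in P_i$. The *lexicographic oracle* returns the smallest such $i$.

Our algorithms are deterministic and work with any adversarial oracle. Our lower bounds for labellings hold with the lexicographic oracle, and for randomised algorithms that succeed with probability $2/3$.

### 2.2 $\epsilon$-close Labellings

**Definition 3 (Labellings and Classifiers).** Let $\hat P_i\subseteq P_i$ be the convex hull of the queried points that received label $i$. These hulls form an *$\epsilon$-close labelling* if every point of $\Delta^m$ is within $\epsilon$ of one of them. An *$\epsilon$-close classifier* is any function $c:\Delta^m\to[n]$ with $d(x,P_{c(x)})\le\epsilon$ for all $x$.

A labelling gives a classifier by choosing a nearest hull.

We call $\epsilon$ *small* if $\epsilon\le(m+n)^{-C\min(m,n)^2}$, where $C$ is a sufficiently large absolute constant. The lower bounds need some condition of this kind, since querying an $\epsilon$-net succeeds whatever $n$ is.

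### 2.3 Results from Convex Geometry

**(G1) Upper bound theorem [15, 19].** A $d$-polytope with at most $d+r$ facets has at most $2\binom{r+\lfloor d/2\rfloor}{r}$ vertices. The cyclic $d$-polytope with $d+r$ vertices is simplicial and has more than $\binom{r+\lfloor d/2\rfloor}{r}$ facets. For even $d$, all its vertices lie in equally many facets.

**(G2) Widths.** A convex body in $\mathbb R^m$ of minimum width $w$ contains the ball of radius $w/(m+1)$ about its centroid. Slabs that cover a ball have total width at least its diameter [3].

**(G3) Hinman [10].** A polytope of dimension $2h$ has at least as many $h$-dimensional faces as vertices.

**(G4) Grünbaum–Kalai–Sarkaria inequality, proved by Adiprasito [1].** Suppose a simplicial complex of dimension at most $h$ embeds piecewise linearly in $\mathbb R^{2h}$. Then it has at most $h+2$ times as many $h$-faces as $(h-1)$-faces.

The last two are used only in Section 5.

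## 3 Extreme-Point Search

Extreme-Point Search (EPS) keeps, for each label $i$, a set $R_i$ of points that might still belong to $P_i$. It queries just inside a sharply exposed point of $R_i$. If the answer is $i$, it has found a new vertex of $P_i$, up to a small error. Otherwise a binary search gives a new linear equation on some wall, and each wall admits only $O(m)$ of these.

All tolerances are powers of
$$\theta=\frac{\epsilon}{100mn}.$$

### 3.1 Necessary Machinery

**Lemma 1.** Let $0<\alpha\le(10d)^{-3}$, and let $u_1,\dots,u_T\in\mathbb R^d$ satisfy $\|u_t\|^2\le2$. Suppose that for each $t$ there is a vector $z_t$ with $\|z_t\|\le1$ such that $|z_t\cdot u_t|\ge\sqrt\alpha$ and $|z_t\cdot u_s|\le\alpha$ for all $s<t$. Then $T<3d$.

*Proof.* Otherwise truncate to $T=3d$, and put $A_t=\alpha^2I+\sum_{s\le t}u_su_s^\top$. Then $z_t^\top A_{t-1}z_t\le3d\alpha^2$. By Cauchy–Schwarz,
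$$\frac{\det A_t}{\det A_{t-1}}=1+u_t^\top A_{t-1}^{-1}u_t\ge\frac{(z_t\cdot u_t)^2}{z_t^\top A_{t-1}z_t}\ge\frac1{3d\alpha}.$$
On the other hand, $\det A_0=\alpha^{2d}$ and $\det A_T\le(\operatorname{tr}A_T/d)^d\le7^d$. Hence $(3d\alpha)^{-3}\le7\alpha^{-2}$. This gives $\alpha\ge1/(189d^3)$, a contradiction. ∎

The next lemma chooses the point to test. The set $R$ need not be convex.

**Lemma 2.** Let $K,R\subseteq\Delta^m$ be compact, with $K$ convex and non-empty. Suppose that some $x\in R$ has $d(x,K)>\epsilon/2$. Then there is $y\in R$ with $d(y,K)\ge\epsilon/4$ and the following property: every polytope $P\subseteq R$ with $d(y,P)\le2\theta^3$ has a vertex within $\epsilon/16$ of $y$.

*Proof.* Choose a unit vector $\phi$ with $\phi\cdot x\ge\max_{p\in K}\phi\cdot p+\epsilon/2$. Let $y$ maximise $g(p)=\phi\cdot p+\frac\epsilon4\|p\|^2$ over $R$. Then $\phi\cdot y\ge\phi\cdot x-\epsilon/4$, so $d(y,K)\ge\epsilon/4$.

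Put $\psi=\nabla g(y)$, which has norm at most $3/2$. For $p\in R$,
$$0\ge g(p)-g(y)=\psi\cdot(p-y)+\tfrac\epsilon4\|p-y\|^2.$$
Let $v$ be a vertex of $P$ that maximises $\psi$. Since $d(y,P)\le2\theta^3$, we have $\psi\cdot(y-v)\le3\theta^3$. Therefore $\|v-y\|^2\le12\theta^3/\epsilon<(\epsilon/16)^2$. ∎

The third lemma lets the algorithm escape from thin regions.

**Lemma 3.** Let $x\in\Delta^m$, and let $K_j$ be at most $n$ compact convex subsets of $\Delta^m$, none containing a ball of radius $\theta^4$. There are $y\in\Delta^m$ with $\|y-x\|\le\epsilon/2$, and vectors $z_j\in\mathbb R^{m+1}$ of norm at most 1, such that for every $j$
$$|z_j\cdot(y,1)|\ge\theta\qquad\text{and}\qquad|z_j\cdot(p,1)|\le\theta^3\quad\text{for all }p\in K_j.$$

*Proof.* By (G2) there are unit vectors $a_j$ and numbers $|b_j|\le1$ with $|a_j\cdot p+b_j|\le m\theta^4\le\theta^3$ on $K_j$.

The set $x+\frac\epsilon3(\Delta^m-x)$ lies in $\Delta^m$, within $\epsilon/2$ of $x$, and contains a ball of diameter $\epsilon/(3m)$. The slabs $|a_j\cdot p+b_j|\le2\theta$ have total width at most $\epsilon/(25m)$. So some point $y$ of the ball avoids them all. Take $z_j=(a_j,b_j)/2$. ∎

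### 3.2 Specification of EPS and Query Usage

**Terms and Notation.** Put $\rho=\theta^4$ and $\delta=\theta^{16}$. A label $i$ becomes *anchored* when $\hat P_i$ first contains a ball of radius $\rho$. We then fix the centre $c_i$ of such a ball.

Suppose $i$ is anchored and a point $y'$ has received another label. A *probe* of the segment $[c_i,y']$ finds two points $a,b$ on it with $\|a-b\|\le\delta$, where $a\in P_i$ and $b$ has received a label $j\ne i$. Bisection does this with $O(\log\frac1\theta)$ queries.

For each anchored $i$ and each $j\ne i$ we keep a list $E_{ij}$ of vectors, initially empty. Define the compact sets
$$W_{ij}=\{w:\|w\|\le1/\rho\text{ and }|w\cdot u-1|\le\delta/\rho\text{ for all }u\in E_{ij}\},$$
$$R_i=\{x\in\Delta^m:\text{for every }j\ne i,\text{ some }w\in W_{ij}\text{ has }w\cdot(x-c_i)\le1\}.$$

> **Algorithm 1: EPS$(m,n,\epsilon)$.** Repeatedly perform the first step that applies.
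>
> 1. If some anchored $i$ has a point of $R_i$ farther than $\epsilon/2$ from $\hat P_i$, apply Lemma 2 to $\hat P_i$ and $R_i$ to obtain $y$. Query $y'=c_i+(1-\theta^3)(y-c_i)$. If the answer is not $i$, probe $[c_i,y']$ to obtain $a,b,j$, and append $b-c_i$ to $E_{ij}$.
> 2. If some $x\in\Delta^m$ is farther than $\epsilon$ from every hull, apply Lemma 3 to $x$ and the hulls of the unanchored labels. Query the resulting point $y$.
> 3. Return the hulls.

**Theorem 1.** On every $(m,n)$-polytope partition $\mathscr P$, EPS returns an $\epsilon$-close labelling. It makes fewer than $3mn^2$ probes and at most $V(\mathscr P)+O(mn^2)$ other queries. With bisection, the total is at most
$$V(\mathscr P)+O\!\left(mn^2\log\frac{mn}\epsilon\right).$$

*Proof.* EPS stops only when the labelling is $\epsilon$-close, so it suffices to count steps.

First we show that $P_i\subseteq R_i$ for anchored $i$. As $P_j$ misses the interior of $P_i$, there is a vector $w_{ij}$ such that $w_{ij}\cdot(x-c_i)$ is at most 1 on $P_i$ and at least 1 on $P_j$. The ball about $c_i$ gives $\|w_{ij}\|\le1/\rho$. A probe that returns $a,b,j$ therefore satisfies
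$$1\le w_{ij}\cdot(b-c_i)\le1+\delta/\rho.$$
So $w_{ij}\in W_{ij}$ at all times, and the inclusion follows.

*Step 1 with answer $i$.* Here $y'\in P_i$ and $\|y-y'\|\le2\theta^3$. By Lemma 2, a vertex $v$ of $P_i$ lies within $\epsilon/16$ of $y$. The distance from $v$ to $\hat P_i$ exceeds $\epsilon/8$ before the query and is below $\epsilon/8$ afterwards. Hulls only grow, so there are at most $V(\mathscr P)$ such steps.

*Step 1 with another answer.* The appended vector is $u=s(y-c_i)$ for some $0\le s\le1-\theta^3$. Since $y\in R_i$, before the update some $w\in W_{ij}$ has $w\cdot u\le1-\theta^3$. Put $z=\frac\rho2(w_{ij}-w)$. Then $\|z\|\le1$ and $z\cdot u\ge\theta^7/2\ge\sqrt\delta$, while $|z\cdot u'|\le\delta$ for every earlier $u'\in E_{ij}$. Lemma 1 with $\alpha=\delta$ gives $|E_{ij}|<3m$. There are thus fewer than $3mn^2$ such steps.

*Step 2.* Step 1 does not apply, so every anchored $P_i$ lies within $\epsilon/2$ of $\hat P_i$. The queried point is farther than $\epsilon/2$ from every hull. It therefore receives an unanchored label $j$, and the earlier points with that label lie in $\hat P_j$. Apply Lemma 1 with $\alpha=\theta^3$ to the vectors $(y,1)$, using the vectors $z_j$ of Lemma 3. Each label answers fewer than $3(m+1)$ queries of this step. ∎

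### 3.3 Sharing Information Between Probes

Bisection pays for the full precision at every probe. When the partition comes from a class with few degrees of freedom, most outcomes can be predicted and then checked with two queries.

**Definition 4 (Types).** Two partitions are *$\gamma$-close* if, for every $i$, whenever one of $P_i,P_i'$ contains a ball of radius $\gamma$, the other contains its centre. For a class $\mathcal C$ of partitions, $N(\mathcal C,\gamma)$ is the least number of *types* into which $\mathcal C$ can be divided so that any two members of a type are $\gamma$-close.

**Theorem 2.** If $\mathscr P$ belongs to a known class $\mathcal C$, then EPS can be implemented with $V(\mathscr P)+O\big(mn^2+\log N(\mathcal C,\theta^{21})\big)$ queries.

*Proof.* Call a member of $\mathcal C$ *consistent* if every queried point lies in its region for the label received. A type is *alive* if it has a consistent member. The type of $\mathscr P$ is always alive.

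To probe $[c_i,y']$, put $x(s)=c_i+s(y'-c_i)$ and $\k=\theta^{17}$, which we write as $\kappa$. For consistent $\mathscr P'$, let $e(\mathscr P')$ be the largest $s\in[0,1]$ with $x(s)\in P_i'$. The region $P_i'$ contains the ball of radius $\rho$ about $c_i$. This has two consequences.

- The point $x(s)$ is interior to $P_i'$ whenever $0\le s<e(\mathscr P')$.
- The region $P_i'$ contains the ball of radius $\kappa\rho=\theta^{21}$ about $x((1-\kappa)e(\mathscr P'))$. So $e$ varies by at most $\kappa$ over the consistent members of a type.

Choose a consistent representative of each alive type, and let $\mu$ be a median of their values of $e$. Query
$$a=x(\max(0,\mu-2\kappa))\quad\text{and}\quad b=x(\min(1,\mu+2\kappa)),$$
reusing the earlier answer if $b=y'$.

If $a$ does not receive label $i$, every type whose representative has $e\ge\mu$ dies. If $b$ receives label $i$, every type whose representative has $e\le\mu$ dies. In either case we repeat. Otherwise the probe is complete, since $\|a-b\|\le4\sqrt2\kappa\le\delta$.

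Each attempt completes a probe or halves the number of alive types. So all the probes together use at most $6mn^2+2\log_2N(\mathcal C,\theta^{21})$ queries. ∎

## 4 Upper Envelope Polytope Partitions

We now bound both quantities in Theorem 2 for the class $\mathcal U$ of upper envelope partitions. Rounding the functions $f_i$ does not give types, because two nearly equal functions can meet anywhere. We round their normalised differences instead.

**Lemma 4.** For $0<\gamma\le1/2$, we have $\log N(\mathcal U,\gamma)=O(mn\log\frac{mn}\gamma)$.

*Proof.* Put $K=\lceil3/\gamma\rceil$. Define the type of $(f_1,\dots,f_n)$ by the signs of
$$K(f_i-f_j)(p)-t(f_i-f_j)(q),$$
over all $i,j$, all vertices $p,q$ of $\Delta^m$, and all integers $|t|\le K$. These are $s=O(m^2n^2K)$ linear forms in $(m+1)n$ coefficients. They have at most $(2es)^{(m+1)n}$ sign patterns.

The type tells us which functions coincide. For $f_i\ne f_j$ it determines
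$$\ell_{ij}=\frac{f_i-f_j}{\max_{\Delta^m}|f_i-f_j|}$$
to within $\gamma/3$ at every vertex of $\Delta^m$, and hence on all of $\Delta^m$.

Suppose $P_i$ contains the ball of radius $\gamma$ about $x$. Then $\ell_{ij}(x)\ge\gamma\|\nabla\ell_{ij}\|$, while $1\le\ell_{ij}(x)+\sqrt2\|\nabla\ell_{ij}\|$. So $\ell_{ij}(x)\ge\gamma/3$, and $x$ lies in region $i$ of every partition of the same type. ∎

**Lemma 5.** Every $(m,n)$-polytope partition has $V(\mathscr P)\le2\Phi$ if $m$ is odd, and $V(\mathscr P)\le2(1+n/h)\Phi$ if $m$ is even. Every upper envelope partition has $V(\mathscr P)\le24\Phi$.

*Proof.* Consider a facet of a full-dimensional region that is not on the boundary of $\Delta^m$. It shares an $(m-1)$-dimensional piece with another region, and distinct facets need distinct regions. So each region has at most $m+n$ facets. By (G1), $V(\mathscr P)\le2n\binom{n+\lfloor m/2\rfloor}{n}$. This is the first claim, and it implies the second when $n\le m$.

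Now let $n>m$. Truncating the epigraph of $\max_if_i$ at a large height gives an $(m+1)$-polytope with at most $m+n+2$ facets. The full-dimensional regions are projections of distinct facets. Perturb the polytope slightly so that it is simple. No facet loses vertices, and each vertex now lies in $m+1$ facets. Therefore
$$V(\mathscr P)\le2(m+1)\binom{n+1+h}{h}\le6h\cdot4\binom{n-1+h}{h}=24\Phi.\qquad∎$$

**Theorem 3.** For $m\ge3$, an $\epsilon$-close labelling of an upper envelope partition can be computed with $O(\Phi+mn\log\frac{mn}\epsilon)$ queries.

*Proof.* Combine Theorem 2 with Lemmas 4 and 5. Since $h\ge2$, we have $\Phi\ge h\binom{n+1}2\ge mn^2/4$. ∎

## 5 An Upper Bound Theorem for Polytope Partitions

A general partition need not be the projection of a polytope, and it need not have a dual sphere. We extract from it a simplicial complex that embeds in the ambient space and accounts for all but $O(n^h)$ of the middle-dimensional faces.

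Let $m=2h\ge4$. Discard the lower-dimensional regions; the others still cover $\Delta^m$. Add the $m+1$ polyhedra $\{x_0,\dots,x_{a-1}\ge0,\ x_a\le0\}$ for $0\le a\le m$. We now have at most $m+n+1$ full-dimensional convex polyhedra $P_j$ that cover $\mathbb R^m$ and have disjoint interiors. Write $P_A=\bigcap_{j\in A}P_j$ and $S(p)=\{j:p\in P_j\}$.

**Definition 5 (Simple Sets).** A set $A$ of labels is *simple* if every non-empty $B\subseteq A$ equals $S(p_B)$ for some point $p_B$. The simple sets of size at most $h+1$ form a simplicial complex $\mathcal K$.

**Lemma 6.** The complex $\mathcal K$ embeds piecewise linearly in $\mathbb R^m$.

*Proof.* We first show that
$$S(p)\subseteq S(q)\quad\text{implies}\quad S(z)=S(p)\text{ for all }z\in[p,q).\tag{1}$$
Convexity gives $S(z)\supseteq S(p)$. The regions in $S(p)$ cover a ball about $p$, and all of them contain $q$. Shrinking that ball towards $q$ shows that they cover a ball about $z$. Any further region containing $z$ would then meet the interior of one of them. This proves (1).

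Fix a point $p_B$ for each face $B$ of $\mathcal K$, and extend $B\mapsto p_B$ linearly over the barycentric subdivision. A point of the subdivision is a chain $B_0\subsetneq\dots\subsetneq B_r$ with positive weights. By (1) and induction on $r$, its image $z$ has $S(z)=B_0$.

If $r=0$ then $z=p_{B_0}$. Otherwise $z$ lies strictly between $p_{B_0}$ and the image $z'$ of the rest of the chain, with its weights renormalised. By (1), $z'$ is the first point on the ray from $p_{B_0}$ through $z$ at which $S$ differs from $B_0$. So $z$ determines $B_0$, its weight, and $z'$. By induction the map is injective. ∎

**Lemma 7.** Let $F$ be an $h$-dimensional face of $P_i$. There is a set $A\ni i$ such that $P_A$ is an $h$-dimensional subset of $F$, and either $|A|\le h$ or $A$ is a simple set of size $h+1$.

*Proof.* Choose $p$ in the relative interior of $F$ so that every facet hyperplane through $p$, of any region, contains $F$. Make $p$ the origin. Near $p$, each $P_j$ with $j\in S(p)$ is the product of $\operatorname{span}F$ with a cone $C_j\subseteq\mathbb R^h$. These cones are full-dimensional, cover $\mathbb R^h$ and have disjoint interiors. The cone $C_i$ is pointed.

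Call $A\subseteq S(p)$ *tight* if $i\in A$ and $\bigcap_{j\in A}C_j=\{0\}$. For a tight set, $P_A$ agrees with $F$ near $p$. By convexity it is an $h$-dimensional subset of $F$.

The set $S(p)$ is tight. Indeed, each facet hyperplane of $C_i$ separates $C_i$ from some other cone. A vector common to all the cones lies on all these hyperplanes, and so is zero.

Assume that no tight set has size at most $h$, and let $A$ be a minimal tight set.

*The set $A$ has size $h+1$.* For $j\in A\setminus\{i\}$, minimality gives a non-zero vector $e_j$ that lies in $C_l$ for every $l\in A\setminus\{j\}$. A linear dependence among these vectors could be written as
$$\sum_{j\in J}\lambda_je_j=\sum_{j\in J'}\lambda_je_j,$$
with positive coefficients, $J\ne\emptyset$ and $J\cap J'=\emptyset$. This vector is non-zero because $C_i$ is pointed. It lies in $C_l$ for every $l\in A$, because $l$ is absent from $J$ or from $J'$. That contradicts tightness. So the $e_j$ are independent, and $|A|=h+1$.

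Rename the labels so that $i=0$ and $A=\{0,\dots,h\}$, and use $e_1,\dots,e_h$ as a basis. The cone $C_0$ contains the non-negative orthant, and $C_j$ contains the facet $x_j=0$ of that orthant. A hyperplane separating $C_0$ from $C_j$ must therefore be $x_j=0$. Thus $C_0$ equals the orthant, and $C_j\subseteq\{x_j\le0\}$.

*There are no other cones.* Suppose $l\in S(p)\setminus A$. The convex set $C_l\cap C_0$ lies in the boundary of the orthant, hence in one facet, say $x_1=0$. For $2\le t\le h$, the set $(A\setminus\{1,t\})\cup\{l\}$ has size $h$, so it is not tight. The intersection of its cones lies in the ray spanned by $e_t$, and therefore $e_t\in C_l$. Now $C_l$ and $C_1$ contain the same facet of the orthant and lie on the same side of it. Their interiors meet, a contradiction.

*The set $A$ is simple.* Let $B\subseteq\{1,\dots,h\}$ and $y=\sum_{t\notin B}e_t$. The cones containing $y$ are exactly those indexed by $B\cup\{0\}$.

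For non-empty $B$, consider the simplex with vertices $y-e_j$, $j\in B$. Take a point in its face indexed by $J\subseteq B$, and add a small positive multiple of $\sum_{t\notin J}e_t$. The result has a negative coordinate, and its coordinates outside $J$ are positive. It therefore lies in some $C_j$ with $j\in J$. As the cones are closed, these cones cover the face.

By the Knaster–Kuratowski–Mazurkiewicz lemma, some point of the simplex lies in $C_j$ for every $j\in B$. Its signs exclude every other cone. After scaling towards the origin, these points realise every non-empty subset of $A$. ∎

**Theorem 4.** For constant $m\ge3$, every $(m,n)$-polytope partition has $V(\mathscr P)=O(n^{\lceil m/2\rceil})$.

*Proof.* Lemma 5 covers odd $m$, so let $m=2h$. By (G3), $V(\mathscr P)$ is at most the number of pairs $(i,F)$ in which $F$ is an $h$-face of a full-dimensional region $P_i$. Lemma 7 assigns to each such pair a pair $(i,A)$, which determines $F$.

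There are $O(n^h)$ sets $A$ of size at most $h$. By Lemma 6 and (G4), there are at most $(h+2)\binom{m+n+1}{h}$ simple sets of size $h+1$. Each set allows at most $h+1$ choices of $i$. ∎

## 6 Lower Bounds

Throughout this section $m\ge3$ and $n\ge2$.

### 6.1 The Cost of Vertices

**Lemma 8.** Suppose each full-dimensional region of $\mathscr P$ contains a ball of radius $\sigma$, and each of its vertices is at distance at least $\sigma$ from the hull of its other vertices. If $\epsilon<\sigma^2/8$, every $\epsilon$-close labelling of $\mathscr P$ uses at least $V(\mathscr P)$ queries.

*Proof.* Let $v$ be a vertex of a full-dimensional region $P_i$. Shrink the inscribed ball towards $v$ until its radius is $2\epsilon$. Some hull comes within $\epsilon$ of its centre, and this can only be $\hat P_i$. Hence $d(v,\hat P_i)\le4\epsilon/\sigma<\sigma/2$.

Choose a unit vector $\phi$ with $\phi\cdot v\ge\phi\cdot v'+\sigma$ for all other vertices $v'$ of $P_i$. Some queried point $q$ with label $i$ has $\phi\cdot q>\phi\cdot v-\sigma/2$. Every expression of $q$ as a convex combination of the vertices gives $v$ weight above $1/2$. So distinct pairs $(i,v)$ need distinct queries. ∎

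Every partition satisfies the hypothesis for some $\sigma>0$. For an explicit worst case, let $\mathscr H_{m,n}$ be the upper envelope partition of
$$f_j(x)=-\sum_{a=0}^m\frac{(-1)^ax_a}{a+j},\qquad j=1,\dots,n.$$

**Lemma 9.** For every $n\ge1$, the partition $\mathscr H_{m,n}$ has at least $\binom{n+h}{h}$ distinct vertices, and $V(\mathscr H_{m,n})\ge\Phi$.

Moreover, there is $\beta=(m+n)^{-O(\min(m,n)^2)}$ such that every positive value of $x_a$ or $f_i-f_j$ at a vertex is at least $\beta$. Lemma 8 applies with $\sigma=\beta/(4m(m+n))$.

*Proof.* Identify $(x_0,\dots,x_m,t)\in\mathbb R^{m+2}$ with the polynomial
$$p(s)=\Big(t+\sum_{a=0}^m\frac{(-1)^ax_a}{s+a}\Big)\prod_{a=0}^m(s+a).$$
This is a linear isomorphism onto the polynomials of degree at most $m+1$. We have $p(-a)=a!\,(m-a)!\,x_a$, and $p(j)$ is a positive multiple of $t-f_j(x)$.

So the cone $\{x\ge0,\ t\ge f_j(x)\text{ for all }j\}$ consists of the polynomials that are non-negative at the nodes $-m,\dots,n$. It is dual to the cone over the cyclic $(m+1)$-polytope on those nodes. Its section $\sum_ax_a=1$ is the epigraph of $\max_jf_j$, and this section meets every extreme ray except $x=0$.

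It follows that all regions are full-dimensional, and (G1) gives the number of vertices. Also, $V(\mathscr H_{m,n})$ counts the incidences between positive nodes and facets of the cyclic polytope. For odd $m$, each node lies in a fraction $2h/(n+2h)$ of the facets. Hence
$$V(\mathscr H_{m,n})\ge\frac{2hn}{n+2h}\binom{n+h}{h}\ge\frac{hn}{n+h}\binom{n+h}{h}=\Phi.$$
For even $m$, the restriction to $x_m=0$ is $\mathscr H_{m-1,n}$, which has the same $h$.

A vertex has some number $r\le\min(m+1,n)$ of non-zero coordinates, and exactly $r$ labels. It solves a non-singular system of order $r+1$ with entries $0$, $\pm1$ and $\pm1/(a+j)$. Clearing denominators and applying Cramer's rule gives the bound on $\beta$.

Finally, each region is defined by $m+n$ inequalities, whose slacks are $4m$-Lipschitz. Choose a vertex of positive slack for each inequality. Their average is the centre of a ball of radius $\sigma$ in the region. The sum of the slacks that vanish at a vertex $v$ is at least $\beta$ at every other vertex, which gives the required distance from $v$. ∎

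### 6.2 The Cost of Precision

Call two partitions *separated* if some ball of radius $2\epsilon$ lies in a region of each, with different labels. Separated partitions have no common $\epsilon$-close classifier.

Suppose a family $\mathcal F$ is pairwise separated, and each query has at most three possible answers over the family. For fixed random bits, an algorithm with $T$ queries is correct on at most $3^T$ members. Therefore
$$T\ge\log_3\big(\tfrac23|\mathcal F|\big).\tag{2}$$
Let $\epsilon$ be small, and put $M=\lfloor\epsilon^{-1/2}\rfloor$. A ball of radius $M^{-1}(m+n)^{-O(1)}$ is then large enough to separate two partitions.

**Lemma 10.** For small $\epsilon$, finding an $\epsilon$-close classifier for upper envelope partitions takes $\Omega(mn\log\frac1\epsilon)$ queries.

*Proof.* For $1\le j<n$, choose $\lambda_j\in\{0,\frac1M,\dots,1\}^m$ and put
$$\ell_j(x)=x_1-\frac j{4n}-\frac{\lambda_j\cdot(1,x_2,\dots,x_m)}{10n}.$$
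Then $\ell_1>\dots>\ell_{n-1}$ on $\Delta^m$. The functions $f_i=\sum_{j<i}\ell_j$ define a partition with walls $\ell_j=0$. Wall $j$ stays in the slab $0\le x_1-\frac j{4n}\le\frac1{5n}$, so each query has at most two possible answers.

Suppose $\lambda_j\ne\lambda_j'$. Let $(x_2,\dots,x_m)$ range over the ball of radius $\frac1{8m}$ about $(\frac1{4m},\dots,\frac1{4m})$. At some point of this ball, the $x_1$-coordinates of the two versions of wall $j$ differ by at least $1/(80mnM)$. The midpoint between them is the centre of a separating ball. Apply (2) with $|\mathcal F|\ge M^{m(n-1)}$. ∎

For arbitrary partitions we cut two families of caps from a product of polygons. Wherever two caps overlap, the wall between them is free to rotate.

**Theorem 5.** For $m\ge4$ and small $\epsilon$, finding an $\epsilon$-close classifier for $(m,n)$-polytope partitions takes $\Omega(n^2\log\frac1\epsilon)$ queries.

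*Proof.* By Lemma 10 we may assume $n\ge7$. Put $k=\lfloor(n+1)/4\rfloor$. On $\mathbb R^4$ define, for $i,j\in[k]$,
$$u_i=\tfrac13-\xi_2+2i\xi_1-i^2,\qquad w_j=\tfrac13-\xi_4+2j\xi_3-j^2.$$
Let $\Gamma$ be the polyhedron given by the $2k-2$ inequalities
$$u_i+u_{i+1}\le-\tfrac13,\qquad w_j+w_{j+1}\le-\tfrac13.$$
Divide its complement into $2k-2$ convex regions, according to the first inequality violated.

At every point the sequence $u_1,\dots,u_k$ is concave. On $\Gamma$ no two consecutive terms are non-negative, so at most one term is. The same holds for the $w_j$. Consequently, for *any* positive numbers $\lambda_{ij}$, the following convex sets partition $\Gamma$:
$$\begin{aligned}
Z&=\{\xi\in\Gamma:u_i\le0\text{ and }w_j\le0\text{ for all }i,j\},\\
A_i&=\{\xi\in\Gamma:u_i\ge0\text{ and }u_i\ge\lambda_{ij}w_j\text{ for all }j\},\\
B_j&=\{\xi\in\Gamma:w_j\ge0\text{ and }\lambda_{ij}w_j\ge u_i\text{ for all }i\}.
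\end{aligned}$$
This gives $4k-1\le n$ regions and $k^2$ free parameters. Pull the partition back to $\Delta^m$ by $\xi_a=16mk^2(x_a-\frac1{4m})$ for $1\le a\le4$. Let each $\lambda_{ij}$ range over $\{1,1+\frac1M,\dots,2\}$.

Only the $A_i$ and $B_j$ depend on the parameters, and a given point can belong to just one $A_i$ and one $B_j$. So a lexicographic query has at most three possible answers.

Suppose $\lambda_{ij}<\lambda_{ij}'$. Consider the point with
$$\xi_1=i,\qquad\xi_3=j,\qquad w_j=\tfrac18,\qquad u_i=\tfrac1{16}(\lambda_{ij}+\lambda_{ij}'),$$
and with $x_a=\frac1{4m}$ for $a>4$. Here $u_l=u_i-(l-i)^2$ and $w_l=w_j-(l-j)^2$ for all $l$. The point satisfies every inequality of $A_i$ for $\lambda$, and every inequality of $B_j$ for $\lambda'$, with slack at least $1/(16M)$. Its coordinates $x_1,\dots,x_m$ lie in $[\frac1{8m},\frac3{8m}]$. All the gradients are polynomially bounded, so it is the centre of a separating ball. Apply (2) with $|\mathcal F|\ge M^{k^2}$. ∎

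### 6.3 Hidden Labels

Lemma 8 uses the requirement that labels be certified by convex hulls. Dropping that requirement saves at most a factor $O(m)$ for upper envelope partitions.

Let $X$ be the vertex set of $\mathscr H_{m,n-1}$. By Lemma 9, $|X|\ge\Phi/h$. For $v\in X$, let $J$ be the set of labels at $v$, and define
$$f^v(x)=\frac1{|J|}\sum_{j\in J}f_j(x)-\sum_{a:v_a=0}x_a,\qquad G_v=\max_{j<n}f_j-f^v.\tag{3}$$
The function $G_v$ is non-negative and affine on each region. It vanishes only at $v$, because the constraints tight at $v$ determine $v$. At every other point of $X$ it is at least $\beta/n$.

**Theorem 6.** For small $\epsilon$, finding an $\epsilon$-close classifier for upper envelope partitions takes $\Omega(\Phi/m)$ queries.

*Proof.* Choose $v\in X$ uniformly, and add $f^v+\beta/(3n)$ as the $n$-th function. Its region is $Z_v=\{G_v\le\beta/(3n)\}$.

Write a point of $Z_v$ as a convex combination of the vertices of an original region. Then $v$ has weight at least $2/3$. So the sets $Z_v$ are pairwise disjoint.

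Since $G_v$ is $O(m)$-Lipschitz and $\epsilon$ is small, an $\epsilon$-close classifier gives label $n$ to $v$ and to no other point of $X$. It therefore identifies $v$. Outside $Z_v$ the oracle answers as for $\mathscr H_{m,n-1}$, so $T$ queries identify $v$ with probability at most $(T+1)/|X|$. ∎

### 6.4 Matching Bounds

**Theorem 7.** Let $m\ge3$ and $n\ge2$, and let $\epsilon$ be small. The deterministic and randomised query complexities of computing an $\epsilon$-close labelling are both:

1. $\Theta(\Phi+mn\log\frac1\epsilon)$ for upper envelope partitions, with absolute implied constants;
2. $\Theta(n^{\lceil m/2\rceil}+n^2\log\frac1\epsilon)$ for arbitrary polytope partitions, when $m\ge4$ is constant;
3. $\Theta(m^n+m\log\frac1\epsilon)$ for arbitrary polytope partitions, when $n$ is constant.

For constant $m$, parts 1 and 2 also hold for $\epsilon$-close classifiers.

*Proof.* For small $\epsilon$ we have $\log\frac{mn}\epsilon=O(\log\frac1\epsilon)$. Also, $\Phi=\Theta(n^h)$ for constant $m$, and $\Phi=\Theta(m^n)$ for constant $n$.

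The upper bound in part 1 is Theorem 3. Those in parts 2 and 3 follow from Theorem 1, together with Theorem 4 and Lemma 5 respectively.

Lemmas 8, 9 and 10 give the lower bound $\Omega(\Phi+mn\log\frac1\epsilon)$ in every case. Theorem 5 supplies the remaining term in part 2. For classifiers, Theorem 6 replaces Lemma 8. ∎

## 7 Games and Best Responses

In a Stackelberg game, a leader with $m+1$ actions commits to a mixed strategy $x\in\Delta^m$. If the follower plays $j\in[n]$, the follower receives $f_j(x)$ and the leader receives $g_j(x)$, both affine in $x$. The follower maximises $f_j(x)$, breaking ties first in the leader's favour and then by smallest index.

The leader knows the $g_j$ and may query the follower's response to any $x$. The follower's payoffs are unknown fractions in $[0,1]$ with $L$-bit numerators and denominators. An *optimal commitment* maximises the leader's payoff. We allow equivalent actions and lower-dimensional best-response regions.

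**Theorem 8.** For $m\ge3$ and $n\ge2$, an exact optimal commitment can be found deterministically with $O(\Phi+mnL)$ queries. If $L$ is at least a sufficiently large constant times $\min(m,n)\log(m+n)$, every randomised algorithm needs $\Omega(\Phi/m)$ queries.

*Proof.* Let $P_j$ consist of the points where $f_j$ is maximal and $g_j\ge g_l$ for every $l$ with $f_l\equiv f_j$. Make $P_j$ empty if an action of smaller index has the same two payoff functions. These sets form a polytope partition $\mathscr P$, and the follower is an adversarial oracle for it.

The full-dimensional regions of $\mathscr P$ are limits, as $\mu\downarrow0$, of regions of the upper envelope of the functions $f_j+\mu g_j$. The number of vertices cannot increase in a limit, so $V(\mathscr P)\le24\Phi$ by Lemma 5.

The partition belongs to a known class $\mathcal C$ of size $2^{O(mnL)}$. Choose $\epsilon$ so that any two members of $\mathcal C$ with different full-dimensional regions are separated. An $\epsilon$-close labelling then identifies those regions exactly. Since $N(\mathcal C,\gamma)\le|\mathcal C|$ for every $\gamma$, Theorem 2 finds one with $O(\Phi+mnL)$ queries.

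The leader's optimum maximises some $g_j$ over the set where $f_j$ is maximal. That set is the projection of a face of the epigraph of $\max_lf_l$. So the optimum is attained at the projection of a vertex of the epigraph, which is a vertex of a full-dimensional region of $\mathscr P$. We query all these vertices and return the best.

For the lower bound, give the follower the functions of $\mathscr H_{m,n-1}$, together with $f_n=f^v$ from (3) for a uniformly random $v\in X$. After a common affine rescaling into $[0,1]$, the payoffs have $O(\min(m,n)\log(m+n))$ bits. Let the leader receive 1 if the follower plays $n$, and 0 otherwise.

The unique optimal commitment is $v$. At every other point the follower responds as in $\mathscr H_{m,n-1}$. So $T$ queries succeed with probability at most $(T+1)/|X|$. ∎

## 8 Conclusion and Future Directions

Learning a convex partition costs one query for each vertex of each region, and a logarithmic number for each degree of freedom. This determines the query complexity in both regimes of [9], apart from dimensions below four. For best-response partitions it determines the complexity for all $m\ge3$ and $n\ge2$.

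Some gaps remain for arbitrary partitions. When $m=3$, the coefficient of $\log\frac1\epsilon$ lies between $\Omega(n)$ and $O(n^2)$. When $m$ and $n$ both grow, it lies between $\Omega(mn+n^2)$ and $O(mn^2)$. We also do not know whether $V(\mathscr P)=O(\Phi)$ holds with an absolute constant in even dimension, or whether Theorem 4 has a proof that avoids (G4). Finally, it would be useful to attain these query bounds in time polynomial in the size of the labelling and $\log\frac1\epsilon$.
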